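# The SU-bordism classes of quasitoric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, integrally and including torsion, which special unitary bordism classes contain a quasitoric manifold. They form an ideal, equal to Totaro's ideal of SU-flops, and they are cut out by three explicit invariants. Vanishing of the Krichever–Höhn genus is not sufficient, even modulo torsion: this first fails in dimension 24. In dimension 26 there is a quasitoric SU-manifold representing a nonzero torsion class. We also compute the groups of SU-bordism modulo flops, and answer a question of Bauer and Yamashita in the negative.

## 1. Introduction

A *quasitoric SU-manifold* is a specially omnioriented quasitoric manifold, that is, an omnioriented quasitoric manifold with $c_1=0$. It is simply connected, so its stably complex structure refines uniquely to an SU-structure. For $n\ge1$, let $\mathcal Q_{2n}\subset\Omega^{SU}_{2n}$ be the set of classes containing such a manifold. Dimensions are real throughout.

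### Previous results

Buchstaber, Panov and Ray [BPR2] proved that the Krichever–Höhn elliptic genus $\varphi$ vanishes on quasitoric SU-manifolds. They deduced that these manifolds bound in $\Omega^U_{2n}$ for $n<5$, and conjectured that they always do. Lü and Wang [LW] gave counterexamples for all $n\geq5$ with $n\ne6$.

Lü and Panov [LP] then showed that for every $n\ge5$ some quasitoric SU-manifold of dimension $2n$ is a polynomial generator of $\Omega^{SU}[1/2]$. This left the question of which SU-bordism classes contain quasitoric manifolds; see the introduction of [CLP].

The kernel of $\varphi$ has been studied separately. Höhn [H] described it in characteristic zero by means of circle actions and twisted projective bundles. Totaro [T] proved that, after inverting 2, it equals the ideal $\mathcal F\subset\Omega^{SU}$ of SU-flops, defined in §3. Bauer and Yamashita [BY] constructed a surjection from $\Omega^{SU}/\mathcal F$ to the homotopy groups $\pi_*\mathrm{tjF}$ of connective topological Jacobi forms, and asked whether it is injective.

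### New results

Let $\theta$ be the generator of $\Omega_1^{SU}=\mathbb Z/2$, and let $\mathrm{Och}\colon\Omega^{Spin}_*\to KO_*[[q]]$ be Ochanine's genus. Call a circle action on a connected SU-manifold *odd* if it is effective, preserves the stably complex structure, and has a fixed point at which the sum of the weights is odd.

**Theorem A.** *For $x\in\Omega^{SU}_{2n}$ with $n\ge1$, the following are equivalent.*

- **(a)** *The class $x$ contains a quasitoric SU-manifold.*
- **(b)** *The class $x$ contains a connected SU-manifold with an odd circle action.*
- **(c)** *We have $\varphi(x)=0$. In addition, $\theta x=0$ if $2n\equiv0\pmod 8$, and $\mathrm{Och}(x)=0$ if $2n\equiv2\pmod 8$.*
- **(d)** *The class $x$ lies in $\mathcal F$.*

*Moreover, $\mathcal F$ vanishes in odd dimensions. Thus $\mathcal Q=\mathcal F$ is an ideal of $\Omega^{SU}$.*

Both additional conditions in (c) are needed. Let $p(k)$ be the number of partitions of $k$, and put
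$$r(k)=p(k)-\lfloor k/2\rfloor-1 .$$
Then $r(k)=0$ for $k\le2$, and $r(k)>0$ for $k\ge3$. Let $\mathcal K$ be the kernel of $\varphi$ on $\Omega^{SU}$.

**Theorem B.** *In positive dimensions the following hold.*

1. *$\mathcal Q_{8k+4}=\mathcal K_{8k+4}$ and $\mathcal Q_{8k+6}=\mathcal K_{8k+6}$.*
2. *$\mathcal K_{8k}/\mathcal Q_{8k}\cong(\mathbb Z/2)^{r(k)}$.*
3. *$\mathcal K_{8k+2}= \mathcal Q_{8k+2}\oplus(\mathbb Z/2)^{\lfloor k/2\rfloor+1}$, and the torsion subgroup of $\mathcal Q_{8k+2}$ is $(\mathbb Z/2)^{r(k)}$.*

In unitary bordism, the setting of [LW], the answer is as follows. Here $(W,\partial)$ is the Conner–Floyd complex, recalled in §2.

**Corollary C.** *A class $x\in\Omega^U_{2n}$, $n\geq 1$, contains a specially omnioriented quasitoric manifold if and only if $x\in\partial W$ and $\varphi(x)=0$. These classes form a free abelian group. Its rank is the number of partitions of $n$ with no part equal to $1$ and at least one part $\ge5$.*

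**Corollary D.** *Let $\rho(n)$ be the number of partitions of $n$ into parts $2,3,4$. The group $(\Omega^{SU}/\mathcal F)_m$ has rank $\rho(m/2)$ for even $m$ and rank $0$ for odd $m$. Its torsion subgroup is*
$$(\mathbb Z/2)^{r(k)},\qquad(\mathbb Z/2)^{p(k)},\qquad(\mathbb Z/2)^{\lfloor k/2\rfloor+1}$$
*for $m=8k,\ 8k+1,\ 8k+2$ respectively, and is zero otherwise. The Bauer–Yamashita map $\Omega^{SU}/\mathcal F\to\pi_*\mathrm{tjF}$ is not injective.*

The proof uses flops built from sums of line bundles, whose classes are quasitoric. The ring $\Omega^{SU}$ is not polynomial, so we work in the polynomial ring $W$. We show that these twisted projective bundles, with a weaker condition on $c_1$, supply all but three generators of $W$. The remaining three generators can be handled by hand.

## 2. Results used

### 2.1. Conner–Floyd theory

The following facts are in [CF], [S, Chapter X] and [CLP].

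Let $\alpha\colon\Omega^{SU}\to\Omega^U$ be the forgetful map. Let $d\colon\Omega^U_{2n+2}\to\Omega^{SU}_{2n}$ send $M$ to the zero set of a generic section of $\det TM$, with its natural SU-structure. The map $d$ is $\Omega^{SU}$-linear, and $d\alpha=0$. Put $\partial=\alpha d$.

Let $W\subset\Omega^U$ consist of the classes for which all Chern numbers containing the factor $c_1^2$ vanish. There are exact sequences
$$0\to\Omega^{SU}_{2n+1}\xrightarrow{\theta}\Omega^{SU}_{2n+2}\xrightarrow{\alpha}W_{2n+2}\xrightarrow{d}\Omega^{SU}_{2n}\xrightarrow{\theta}\Omega^{SU}_{2n+1}\to0. \tag{1}$$
The torsion of $\Omega^{SU}$ is $(\mathbb Z/2)^{p(k)}$ in dimensions $8k+1$ and $8k+2$, and is zero otherwise. The odd-dimensional groups are torsion. The map $\alpha$ identifies $\Omega^{SU}_{8k}$ with the group of $\partial$-cycles in $W_{8k}$.

The group $W$ is a commutative ring under
$$u*v=uv+2\big([\mathbb{CP}^1]^2-[\mathbb{CP}^2]\big)\,\partial u\,\partial v, \tag{2}$$
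and
$$\partial(u*v)=u*\partial v+\partial u*v-[\mathbb{CP}^1]*\partial u*\partial v. \tag{3}$$
From now on, products of elements of $W$ are $*$-products. They agree with ordinary products when one factor is a cycle.

Put $m_n=\gcd_{0<k\le n}\binom{n+1}{k}$. This equals $\ell$ if $n+1$ is a power of a prime $\ell$, and equals $1$ otherwise. Let $s_n$ be the Chern number given by the $n$-th power sum of the Chern roots. Then
$$W=\mathbb Z[x_1,x_3,x_4,x_5,\dots],\qquad \dim x_n=2n,$$
where $x_1=[\mathbb{CP}^1]$, $\partial x_1=2$, and $\partial x_{2i}=x_{2i-1}$ for $i\ge2$. For $n\geq3$, a class in $W_{2n}$ can serve as a polynomial generator exactly when its $s_n$-number is $\pm m_nm_{n-1}$.

By Anderson, Brown and Peterson [ABP], an SU-bordism class is determined by its Chern numbers and its KO-Pontryagin numbers. The latter are spin bordism invariants. Hence
$$\Omega^{SU}\longrightarrow\Omega^U\oplus\Omega^{Spin}\quad\text{is injective.} \tag{4}$$

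### 2.2. The Krichever–Höhn genus

The genus $\varphi$ is a ring homomorphism on $\Omega^U$ for the ordinary product. It has the following properties [K], [H]; see also [T].

- **(E1)** It maps $\Omega^{SU}\otimes\mathbb Q$ onto a polynomial ring with three generators, of dimensions $4,6,8$.
- **(E2)** It vanishes on a connected SU-manifold with an effective circle action that preserves the stably complex structure and has nonzero sum of weights at a fixed point.
- **(E3)** It is multiplicative in stably complex fibre bundles whose fibre is an SU-manifold and whose structure group is a compact connected Lie group preserving the stably complex structure of the fibre.

### 2.3. Ochanine's genus

For a real virtual bundle $E$, put
$$\Theta_q(E)=\bigotimes_{i\ge1}\Lambda_{-q^{2i-1}}(E)\otimes S_{q^{2i}}(E)=1-qE+\cdots .$$
The ring homomorphism $\mathrm{Och}$ sends a spin manifold $M$ to the KO-characteristic number of $\Theta_q(TM-\dim M)$ [Oc]. Its rational version is the genus
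$$\psi(M)=\big\langle\hat A(M)\,\mathrm{ch}\big(\Theta_q(TM-\dim M)\otimes\mathbb C\big),[M]\big\rangle\in\mathbb Q[[q]],$$
which is defined on all oriented manifolds.

For $u\in\Omega^{SU}_{8k}$ we have $\mathrm{Och}(u)=\psi(u)\in\mathbb Z[[q]]$, under $KO_{8k}\cong\mathbb Z$. Since $\mathrm{Och}(\theta)$ is the generator of $KO_1$,
$$\mathrm{Och}(\theta^2u)=\psi(u)\bmod2\quad\text{in } KO_{8k+2}[[q]]=\mathbb F_2[[q]]. \tag{5}$$

We use the following theorem of Bendersky and Ochanine; see [Be], [On].

- **(O)** $\mathrm{Och}$ vanishes on a connected spin manifold with a circle action that does not lift to the spin structure.

## 3. Split flops are quasitoric

We use the twisted projective bundles of Höhn and Totaro. Let $Z$ be a closed stably complex manifold, and let $A,B$ be complex bundles of rank two on $Z$. Let $\pi\colon P\to Z$ be the projectivisation of $A\oplus\bar B$. Its stable tangent bundle is
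$$\pi^*TZ\oplus(\mathcal O(1)\otimes A)\oplus(\mathcal O(1)\otimes\bar B).$$
Conjugate the complex structure on the last summand, and call the resulting stably complex manifold $P(Z;A,B)$. Then
$$\det TP=\pi^*\mathcal D,\qquad\text{where }\ \mathcal D=\det TZ\otimes\det A\otimes\det B .$$

Write $v=c_1(\mathcal O(1))$. The fibre is $\mathbb{CP}^3$ with total Chern class $(1-v^2)^2$. It is an SU-manifold whose Chern numbers vanish. So (E3) gives
$$\varphi(P(Z;A,B))=0\quad\text{for all }Z,A,B. \tag{6}$$

A trivialisation of $\mathcal D$ makes $P(Z;A,B)$ an SU-manifold, called an *SU-flop*. The classes of SU-flops form Totaro's ideal $\mathcal F$.

Call $P(Z;A,B)$ *split* if $A=L_1\oplus L_2$ and $\bar B=L_3\oplus L_4$ for line bundles $L_i$. In this case write $t_i=c_1(L_i)$. The classes of split SU-flops form an ideal $\mathcal F^s\subset\mathcal F$.

**Lemma 3.1.** *We have $0\in\mathcal Q_{2n}$ for $n\ge1$, and $\mathcal Q_{2n}$ is a subgroup for $n\ge2$.*

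*Proof.* By (4), it suffices to check identities between SU-bordism classes in $\Omega^U$ and in $\Omega^{Spin}$. A quasitoric SU-manifold has a unique spin structure.

The manifold $\Sigma=(S^2)^n$ with characteristic matrix $(I_n\mid I_n)$ represents zero. Reversing the global orientation of a quasitoric SU-manifold negates its class.

For sums we use the construction of [BPR1], as in [LP]. Let $M,M'$ be quasitoric SU-manifolds. Normalise each characteristic matrix so that the columns at a chosen vertex form the identity matrix. The SU condition then says that every column has sum $1$ [BPR2].

By [BPR1], one of the oriented connected sums $M\#M'$ and $M\#\Sigma\#M'$ is an omnioriented quasitoric manifold representing $[M]+[M']$ in $\Omega^U$. Every column of its characteristic matrix is a column of one of the two given matrices, so it is an SU-manifold. Being a connected sum, it also represents $[M]+[M']$ in $\Omega^{Spin}$. ∎

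**Proposition 3.2.** *For $n\ge1$ we have $\mathcal F^s_{2n}\subset\mathcal Q_{2n}$.*

*Proof.* For $n<3$ the left side is zero, so assume $n\geq3$. In the split case, a trivialisation of $\mathcal D$ is an isomorphism
$$L_4\cong\det TZ\otimes L_1\otimes L_2\otimes\bar L_3 .$$
Thus $Z,L_1,L_2,L_3$ may be chosen freely, and $\mathcal F^s_{2n}$ is the image of a homomorphism
$$\Omega^U_{2n-6}\big((\mathbb{CP}^\infty)^3\big)\longrightarrow\Omega^{SU}_{2n}.$$

The $\Omega^U$-module $\Omega^U_*((\mathbb{CP}^\infty)^3)$ is generated by products of three projective spaces with their hyperplane bundles. The group $\Omega^U$ is generated by smooth projective toric varieties [BR], [LP]. By Lemma 3.1, we may therefore assume that $Z$ is a smooth projective toric variety and that the $L_i$ are algebraic.

Then $P$ is a smooth projective toric variety. Its invariant divisors are the preimages of those of $Z$, together with four divisors with classes $v+t_1,\dots,v+t_4$. Reverse the orientations of the last two. The resulting omniorientation has the same total Chern class as $P(Z;A,B)$, so it is special. The two SU-manifolds have the same Chern numbers and the same underlying spin manifold. By (4), they are SU-bordant. ∎

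## 4. The obstructions

**Proposition 4.1.** *In Theorem A, (a) implies (b), and (b) implies (c).*

*Proof.* The stably complex structure of an omnioriented quasitoric manifold is invariant under the torus [BPR1]. The circle subgroup fixing a characteristic submanifold has weights $(\pm1,0,\dots,0)$ along that submanifold. Its action is therefore odd. This proves that (a) implies (b).

Now let $M$ be a connected SU-manifold with an odd action, and let $t$ be the odd sum of weights at a fixed point. By (E2), $\varphi(M)=0$. The isotropy representation at that point is a loop in the special orthogonal group that does not lift to a loop in the spin group. Hence the action does not lift to the spin structure, and $\mathrm{Och}(M)=0$ by (O).

It remains to show that $\theta[M]=0$. Let $s$ be the unit section of $\det TM$ defining the SU-structure, for an invariant metric. Define $c\colon S^1\times M\to S^1$ by
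$$\zeta\cdot s(m)=c(\zeta,m)\,s(\zeta m).$$
We have $c(1,m)=1$ for all $m$, and $c(\zeta,m)=\zeta^t$ at the fixed point. Since $M$ is connected, $c$ is homotopic to $(\zeta,m)\mapsto\zeta^t$.

Give $S^1$ its Lie framing, so that $S^1\times M$ represents $\theta[M]$. Consider the diffeomorphism $\Psi(\zeta,m)=(\zeta,\zeta m)$. On $\mathbb R\oplus TM$ its differential is
$$(a,\xi)\mapsto(a,\zeta_*\xi+aX),$$
where $X$ generates the action. This is homotopic through bundle isomorphisms to $(a,\xi)\mapsto(a,\zeta_*\xi)$. The latter map preserves the stably complex structure and multiplies the trivialisation of the determinant by $c$.

Consequently $\theta[M]=[S^1_t][M]$, where $S^1_t$ is the Lie-framed circle with its determinant trivialisation multiplied by $\zeta^t$. Since $t$ is odd, this changes the spin structure of the circle to the bounding one. As $\Omega_1^{SU}\cong\Omega_1^{Spin}$, we get $[S^1_t]=0$. ∎

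## 5. Polynomial generators of $W$

Let $I\subset\Omega^U$ be the ideal of classes of all split $P(Z;A,B)$, with no condition on $\mathcal D$. Put
$$J=I\cap W.$$

**Lemma 5.1.** *We have $d(I)\subset\mathcal F^s$. The subgroup $J$ is an ideal of $W$, and $\partial J\subset J$.*

*Proof.* Let $V\subset Z$ be the zero set of a generic section of $\mathcal D$. The pulled-back section of $\det TP$ has zero set $P(V;A|_V,B|_V)$, which is a split SU-flop. Thus $d(I)\subset\mathcal F^s$ and $\partial I\subset I$. Formula (2) now shows that $J$ is an ideal of $W$. ∎

**Proposition 5.2.** *For every $n\ge5$, the group $J_{2n}$ contains a polynomial generator of $W$.*

The characteristic number formula in Step 1 and the odd-primary calculation are essentially Totaro's [T]. We include them because we need split bundles and all primes.

*Proof.* We must show that $m_nm_{n-1}\in s_n(J_{2n})$. Fix a prime $\ell$, and let $G\subset\mathbb Z_{(\ell)}$ be the ideal generated by $s_n(J_{2n})$. It suffices to show that $m_nm_{n-1}\in G$.

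**Step 1: a formula for $s_n$.** For a split $P$ of dimension $2n$, the class $s_n(TZ)$ vanishes for dimensional reasons. Hence
$$s_n(P)=\big\langle (v+t_1)^n+(v+t_2)^n+(-1)^n\big((v+t_3)^n+(v+t_4)^n\big),[P]\big\rangle .$$
We have $\pi_*v^{3+j}=(-1)^jh_j(t_1,\dots,t_4)$, where $h_j$ is the complete symmetric polynomial.

Let $\mathbf e=(e_1,e_2,e_3,e_4)$ have nonnegative entries with sum $n-3$. The coefficient of $t_1^{e_1}\cdots t_4^{e_4}$ in $\pi_*(v+t_i)^n$ is
$$(-1)^{n-3}\sum_{j=0}^{e_i}(-1)^j\binom nj=(-1)^{n-3}\gamma(e_i),\qquad\text{where }\ \gamma(e)=(-1)^e\binom{n-1}{e}.$$
Put
$$C(\mathbf e)=\gamma(e_1)+\gamma(e_2)+(-1)^n\big(\gamma(e_3)+\gamma(e_4)\big).$$
Take $Z=\prod_i\mathbb{CP}^{e_i}$, with hyperplane classes $u_i$, and take $t_i=k_iu_i$ for positive integers $k_i$. For any stably complex structure on $Z$ we obtain
$$s_n(P)=\pm\, C(\mathbf e)\prod_ik_i^{e_i}. \tag{7}$$

**Step 2: arranging that $[P]\in W$.** For the standard structure on $Z$,
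$$c_1(\mathcal D)\equiv\sum_i(e_i+1+k_i)u_i\pmod 2 .$$
We can change $c_1(Z)$ by any element of $2H^2(Z;\mathbb Z)$. Indeed, given a line bundle $L$, add a trivial bundle $L\oplus L^\perp$ to $TZ$ and conjugate the summand $L$.

Choose $k_i=1$ when $e_i$ is even and $k_i=2$ when $e_i$ is odd. We can then arrange that $c_1(\mathcal D)=0$.

If $e_1=1$ and the other $e_i$ are even, we may instead choose all $k_i=1$ and arrange that $c_1(\mathcal D)=u_1$. This class has square zero.

In both cases $[P]\in J$. By (7), we have $C(\mathbf e)\in G$ in each of the following situations:

- $\ell$ is odd and $\mathbf e$ is arbitrary;
- $\ell=2$ and all $e_i$ are even;
- $\ell=2$, $e_1=1$, and the other $e_i$ are even.

**Step 3: $\ell$ odd.** For $1\le k\le n-3$, subtracting $C(k-1,1,0,n-3-k)$ from $C(k,0,0,n-3-k)$ gives
$$(-1)^k\binom nk+n\in G. \tag{8}$$

Suppose $n$ is odd. Then $C(1,0,0,n-4)-C(0,0,1,n-4)=-2n$, so $n\in G$. By (8) and symmetry, $\binom nk\in G$ for all $0<k<n$. Hence $m_{n-1}\in G$.

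Suppose $n$ is even. By symmetry, (8) holds for all $0<k<n$. Taking $k=2$ gives $n(n+1)\in G$.

- If $\ell\nmid n+1$, then $n\in G$, and $m_{n-1}\in G$ as before.
- If $\ell\mid n+1$, then $n+1\in G$. By (8), also $\binom{n+1}k=\binom nk+\binom n{k-1}\in G$ for $2\le k\le n-1$. Hence $m_n\in G$.

**Step 4: $\ell=2$ and $n=2m+1$.** For $0\le e\le m-1$, Lucas' theorem gives
$$C(2e,0,n-3-2e,0)=\binom{2m}{2e}-\binom{2m}{2e+2}\equiv\binom{m+1}{e+1}\pmod2 .$$
One of these numbers is odd unless $n+1$ is a power of $2$. In that case $m_n=2$ and $n\equiv7\pmod8$. The value at $e=0$ is then $-n(n-3)/2\equiv2\pmod4$, so $m_n\in G$.

**Step 5: $\ell=2$ and $n=2m$.** For $0\le e\le m-2$,
$$C(1,2e,n-4-2e,0)=2-n+\binom{2m-1}{2e}+\binom{2m-1}{2e+3}\equiv\binom m{e+1}\pmod 2 .$$
One of these numbers is odd unless $n$ is a power of $2$. In that case $m_{n-1}=2$ and $8\mid n$, so
$$\binom{n-1}3=\frac{(n-1)(n/2-1)(n-3)}3\equiv-1\pmod4 .$$
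The value at $e=0$ is $3-n+\binom{n-1}3\equiv2\pmod4$, so $m_{n-1}\in G$. ∎

## 6. The remaining three generators

Let $R=\mathbb Z[x_1,x_3,x_4]\subset W$. By (3), it is closed under $\partial$. Define
$$b=x_1^2,\qquad y=\partial(x_1x_4)=2x_4-x_1x_3,\qquad z=x_4^2-x_1x_3x_4 .$$
These have dimensions $4,8,16$. The elements $b,x_3,y$ are cycles. So is $z$, because
$$4z=y^2-bx_3^2. \tag{9}$$
By §2.1, we may regard $b^2$ and $z$ as elements of $\Omega^{SU}_8$ and $\Omega^{SU}_{16}$.

Since $W_4=\mathbb Zb$, $\Omega_2^{SU}=\{0,\theta^2\}$ and $\Omega_3^{SU}=0$, sequence (1) gives
$$d(b)=\theta^2. \tag{10}$$

**Lemma 6.1.** *We have $W=R\oplus J$ as complexes, and*
$$J=\{w\in W:\varphi(w)=\varphi(\partial w)=0\}.$$

*Proof.* Call the right side $J'$. By (6) and Lemma 5.1, $J\subset J'$. By Lemma 5.1 and Proposition 5.2, $W=R+J$. It remains to show that $R\cap J'=0$.

The cycles $b,x_3,y$ have nonzero $s$-numbers, so they are polynomial generators of $\Omega^{SU}\otimes\mathbb Q$ in dimensions $4,6,8$. By (E1), $\varphi$ is injective on $\mathbb Q[b,x_3,y]$.

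Write $w\in R\cap J'$ as $u+x_1u'$ with $u,u'\in\mathbb Q[b,x_3,y]$. Then $\partial w=2u'$, so $\varphi(u')=0$ and hence $u'=0$. Now $\varphi(u)=0$ gives $u=0$. ∎

**Lemma 6.2.** *Every cycle in $R$ lies in $\mathbb Z[b,z]+\partial R$, and $H(R,\partial)\cong\mathbb F_2[b,z]$.*

*Proof.* The ring $R$ is free over the polynomial ring $S=\mathbb Z[b,x_3,z]$, with basis $1,x_1,x_4,x_1x_4$. The map $\partial$ is $S$-linear, and for $a_i\in S$,
$$\partial(a_0+a_1x_1+a_2x_4+a_3x_1x_4)=2a_1+x_3a_2+a_3y .$$
This vanishes exactly when $a_3=0$ and $(a_1,a_2)=(-x_3a,2a)$ for some $a\in S$. So the cycles are $S\oplus Sy$, and the boundaries are $(2,x_3)S\oplus Sy$. ∎

Let $T\subset\Omega^{SU}$ be the span of the classes $\theta^2(b^2)^iz^j$ with $i,j\geq0$. It is concentrated in dimensions congruent to $2$ modulo $8$.

**Lemma 6.3.** *The group $T_{8k+2}$ is isomorphic to $(\mathbb Z/2)^{\lfloor k/2\rfloor+1}$, and $\mathrm{Och}$ is injective on it.*

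*Proof.* By (5), it suffices to show that the series $\psi(b^2)^{k-2j}\psi(z)^j$, for $0\le j\le k/2$, are linearly independent modulo $2$.

In dimension $4$ we have $\psi=-p_1/24-p_1q+\cdots$. The class $b=9[\mathbb{CP}^1\times\mathbb{CP}^1]-8[\mathbb{CP}^2]$ has $p_1=-24$. Therefore
$$h:=\psi(b^2)=1+48q+\cdots\in\mathbb Z[[q]].$$

For an SU-manifold of dimension $8$, write $\psi=a_0+a_1q+\cdots\in\mathbb Z[[q]]$. Expanding the definitions with $c_1=0$ gives
$$a_0=\frac{3c_2^2-c_4}{720},\qquad a_1=\frac{c_4}3,\qquad s_4=2c_2^2-4c_4 .$$
Hence $a_1=48a_0-s_4/10$. Since $s_4(y)=\pm2m_4m_3=\pm20$, the coefficient of $q$ in $\psi(y)$ is $2$ modulo $4$.

We have $\psi(x_3)=0$ for dimensional reasons, so (9) gives $\psi(y)^2=4\psi(z)$. Both $\psi(y)$ and $\psi(z)$ are integral, and $\mathbb F_2[[q]]$ is a domain. Thus $\psi(y)=2g$ and $\psi(z)=g^2$ for some $g\in\mathbb Z[[q]]$, and the coefficient of $q$ in $g$ is odd.

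Modulo $2$, the series $g/h$ therefore has the form $\text{constant}+q+\cdots$. Such a series is transcendental over $\mathbb F_2$. It follows that the series $h^{k-2j}g^{2j}=h^k(g/h)^{2j}$ are linearly independent modulo $2$. ∎

**Proposition 6.4.** *For $n\geq 1$,*
$$\{x\in\Omega^{SU}_{2n}:\varphi(x)=0,\ \theta x=0\}=d(J_{2n+2})\oplus T_{2n}. \tag{11}$$
*Conditions (a), (b) and (c) of Theorem A are equivalent, and $\mathcal Q_{2n}=\mathcal F^s_{2n}=d(J_{2n+2})$.*

*Proof.* By Lemma 5.1 and Proposition 3.2,
$$d(J_{2n+2})\subset\mathcal F^s_{2n}\subset\mathcal Q_{2n}.$$
By Proposition 4.1, the elements of these groups satisfy (c). Note that $\theta x=0$ holds automatically unless $8\mid 2n$. Also, $\varphi$ vanishes on the torsion group $T$. So the right side of (11) lies in the left side. The sum is direct by Lemma 6.3.

Conversely, suppose that $\varphi(x)=0$ and $\theta x=0$. By (1) and Lemma 6.1, we can write
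$$x=dw+dj,\qquad w\in R,\quad j\in J.$$
Then $\varphi(\partial w)=\varphi(x)-\varphi(\partial j)=0$. Since $\partial^2w=0$, Lemma 6.1 gives $\partial w\in R\cap J=0$.

By Lemma 6.2,
$$w=f_0(b^2,z)+b\,f_1(b^2,z)+\partial w'$$
for some integer polynomials $f_0,f_1$ and some $w'\in R$. The first and third terms lie in the image of $\alpha$, so $d$ kills them. By (10), $dw=\theta^2f_1(b^2,z)\in T$. This proves (11).

Finally, suppose that $x$ satisfies (c). By Lemma 6.3, its component in $T$ is zero, so $x\in d(J)$. Hence (c) implies (a), and the inclusions at the start of the proof are equalities. ∎

## 7. Arbitrary flops

The next proposition completes the proof of Theorem A.

**Proposition 7.1.** *We have $\mathcal F=\mathcal F^s$, and this ideal vanishes in odd dimensions.*

*Proof.* Let $N_j$ be the bordism group of triples $(Z^j,A,B)$ with a trivialisation of $\mathcal D$. Then $\mathcal F$ is the image of the $\Omega^{SU}$-linear map $N_*\to\Omega^{SU}_{*+6}$ given by $P(Z;A,B)$.

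Put $\lambda=\det A\otimes\det B$. The structure on $Z$ amounts to an SU-structure on $TZ\oplus\lambda$. By transversality,
$$N_j\cong\widetilde\Omega^{SU}_{j+2}(X),$$
where $X$ is the Thom space of $\lambda$ over $BU(2)\times BU(2)$.

**Claim.** *If $j$ is odd and $j\not\equiv1\pmod8$, then $N_j=0$.*

The homology of $X$ is free and concentrated in even degrees. So in the Atiyah–Hirzebruch spectral sequence, the only terms of odd total degree are
$$E^2_{i,8k+1}=\widetilde H_i(X)\otimes\Omega^{SU}_{8k+1}.$$
The second differentials entering and leaving these terms are given by
$$a\otimes\omega\mapsto Sq^2_*(a\bmod2)\otimes\theta\omega ,$$
where $Sq_*^2$ is dual to $Sq^2$. This follows from the corresponding formula in stable homotopy and from $\Omega^{SU}$-linearity.

By (1), multiplication by $\theta$ maps $\Omega_{8k}^{SU}$ onto $\Omega^{SU}_{8k+1}$, and is injective on $\Omega^{SU}_{8k+1}$. Therefore
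$$E^3_{i,8k+1}=H_i\big(\widetilde H_*(X;\mathbb F_2),Sq^2_*\big)\otimes\Omega^{SU}_{8k+1}.$$

On $BU(2)$ we have $Sq^2c_1=c_1^2$ and $Sq^2c_2=c_1c_2$. On the Thom class, $Sq^2$ is multiplication by $c_1(A)+c_1(B)$. So $(\widetilde H^*(X;\mathbb F_2),Sq^2)$ is, with degrees shifted by $2$, the tensor square of the complex
$$\mathbb F_2[c_1,c_2],\qquad c_1^ac_2^e\mapsto(a+e+1)\,c_1^{a+1}c_2^e .$$
The cohomology of this complex has basis $c_2^e$ with $e$ odd, and these classes have degree $4$ modulo $8$. Hence $E^3_{i,8k+1}=0$ unless $i\equiv2\pmod8$. This proves the claim.

Now let $P=P(Z;A,B)$ be an SU-flop with $\dim Z=j$. There are three cases.

*Case 1: $j$ is odd.* Either $N_j=0$, or $j+6\equiv7\pmod8$ and $\Omega^{SU}_{j+6}=0$. In both situations $[P]=0$.

*Case 2: $j\equiv0\pmod8$.* Then $\dim P\equiv6\pmod 8$, and $[P]$ satisfies (c) by (6). So $[P]\in\mathcal F^s$ by Proposition 6.4.

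*Case 3: $j\equiv2,4,6\pmod8$.* By the claim, $\theta[Z,A,B]=0$ in $N_{j+1}$. So $S^1\times Z$, with the Lie framing on $S^1$, bounds a stably complex manifold over which $A$, $B$ and the trivialisation of $\mathcal D$ extend. Glue in $D^2\times Z$ to obtain a closed stably complex manifold $Z'$ carrying bundles $A,B$.

The Lie framing of the boundary circle corresponds to the section $\zeta\mapsto\zeta$ of $TD^2=D^2\times\mathbb C$. The trivialisation of $\mathcal D$ therefore extends to a section over $Z'$ that vanishes transversally, exactly along $\{0\}\times Z$. This submanifold has trivial normal bundle, so $c_1(\mathcal D)^2=0$.

It follows that $P'=P(Z';A,B)$ satisfies $[P']\in W$ and $d[P']=\pm[P]$. By (6), $\varphi$ vanishes on both $[P']$ and $\partial[P']$. Lemma 6.1 gives $[P']\in J$, and hence $[P]\in d(J)\subset\mathcal F^s$. ∎

## 8. Consequences

**Proof of Theorem B.** If $8\nmid2n$, then (11) reads $\mathcal K_{2n}=\mathcal Q_{2n}\oplus T_{2n}$. The group $\mathcal K_{8k+2}$ contains the whole torsion subgroup $(\mathbb Z/2)^{p(k)}$ of $\Omega^{SU}_{8k+2}$. Together with Lemma 6.3, this proves parts 1 and 3.

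In dimension $8k$, the map $\alpha$ identifies $\mathcal K$ with the cycles of $J$, by Lemma 6.1. It identifies $\mathcal Q$ with $\partial J$, by Proposition 6.4. Thus $\mathcal K_{8k}/\mathcal Q_{8k}\cong H_{8k}(J)$. By Lemma 6.1 and (1),
$$H_{8k}(R)\oplus H_{8k}(J)=H_{8k}(W)\cong\Omega^{SU}_{8k+1}\cong(\mathbb Z/2)^{p(k)} .$$
By Lemma 6.2, $H_{8k}(R)$ has dimension $\lfloor k/2\rfloor+1$ over $\mathbb F_2$. This proves part 2. ∎

**Proof of Corollary C.** The classes in question form the group $\alpha(\mathcal Q)=\partial J$. By Lemma 6.1,
$$\partial J=\partial W\cap J=\partial W\cap\ker\varphi .$$
By Theorem B, its rank in dimension $2n$ equals that of $\mathcal K_{2n}$. The ring $\Omega^{SU}\otimes\mathbb Q$ is polynomial, with one generator in each dimension $4,6,8,\dots$. The rank formula now follows from (E1). ∎

**Proof of Corollary D.** The group $\Omega^{SU}_{2n}/\mathcal K_{2n}$ is free of rank $\rho(n)$, by (E1). The description of $\Omega^{SU}/\mathcal F$ therefore follows from Theorems A and B.

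By definition [BY, §2], $\mathrm{tjF}=\mathrm{tmf}\wedge P_\infty$, where $P_\infty$ is the cofibre of a stable map $\Sigma\mathbb{CP}^\infty\to S^0$. Thus $P_\infty$ is connective and has at most one cell in each dimension.

The group $\pi_j\mathrm{tmf}$ is generated by $O(j+1)$ elements, by its known computation [Ba]. The Atiyah–Hirzebruch spectral sequence then shows that $\pi_m\mathrm{tjF}$, and hence each of its subgroups, is generated by $O(m^2)$ elements.

On the other hand, $p(k)$ and $r(k)$ grow faster than any polynomial. So for all large $k$, neither $(\Omega^{SU}/\mathcal F)_{8k}$ nor $(\Omega^{SU}/\mathcal F)_{8k+1}$ embeds in the corresponding homotopy group of $\mathrm{tjF}$. ∎

**Example (dimensions 24 and 26).** In the proof of Proposition 5.2, take $n=6$, $\mathbf e=(1,2,0,0)$ and all $k_i=1$. This gives a twisted $\mathbb{CP}^3$-bundle over $\mathbb{CP}^1\times\mathbb{CP}^2$ whose class $u\in J_{12}$ has $s_6(u)=\pm7$. Thus $u$ is a polynomial generator of $W$. Put
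$$w=u^2-x_1u\,\partial u\in J_{24}.$$
Since $4w=(\partial(x_1u))^2-b(\partial u)^2$, the element $w$ is a cycle. It is therefore a class in $\Omega^{SU}_{24}$ with $\varphi(w)=0$.

Let $\varepsilon\colon W\to\mathbb F_2[x_6]$ be the ring homomorphism that reduces modulo $2$ and kills every generator $x_i$ with $i\ne6$. The map $\varepsilon\partial$ vanishes on the generators, and hence on all of $W$ by (3). But $\varepsilon(w)=x_6^2\neq0$. So $w\notin\partial W$, and (1) gives $\theta w\ne0$ and $\theta^2w\ne0$. Two conclusions follow.

- The class $w$ has vanishing Krichever–Höhn genus but contains no quasitoric SU-manifold, even up to unitary bordism. The class $2w$ does contain one.
- The class $\theta^2w=d(bw)$ lies in $d(J)=\mathcal Q$. So there is a 26-dimensional quasitoric SU-manifold whose Chern numbers all vanish, but which is not an SU-boundary. By (4), it is not even a spin boundary.

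By Theorem B, neither phenomenon occurs in a lower dimension.

## References

- [ABP] D. W. Anderson, E. H. Brown, F. P. Peterson, *SU-cobordism, KO-characteristic numbers, and the Kervaire invariant*, Ann. of Math. 83 (1966).
- [Ba] T. Bauer, *Computation of the homotopy of the spectrum tmf*, Geom. Topol. Monogr. 13 (2008).
- [BY] T. Bauer, M. Yamashita, *The U(1)-topological elliptic genus is surjective*, arXiv:2604.22949 (2026).
- [Be] M. Bendersky, *Applications of the Ochanine genus*, Math. Z. 206 (1991).
- [BPR1] V. Buchstaber, T. Panov, N. Ray, *Spaces of polytopes and cobordism of quasitoric manifolds*, Mosc. Math. J. 7 (2007), 219–242.
- [BPR2] V. Buchstaber, T. Panov, N. Ray, *Toric genera*, Int. Math. Res. Not. (2010); arXiv:0908.3298.
- [BR] V. Buchstaber, N. Ray, *Toric manifolds and complex cobordisms*, Russian Math. Surveys 53 (1998).
- [CLP] G. Chernykh, I. Limonchenko, T. Panov, *SU-bordism: structure results and geometric representatives*, Russian Math. Surveys 74 (2019); arXiv:1903.07178.
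- [CF] P. E. Conner, E. E. Floyd, *Torsion in SU-bordism*, Mem. Amer. Math. Soc. 60 (1966).
- [H] G. Höhn, *Komplexe elliptische Geschlechter und $S^1$-äquivariante Kobordismustheorie*, Diplomarbeit, Bonn, 1991; arXiv:math/0405232.
- [K] I. Krichever, *Generalized elliptic genera and Baker–Akhiezer functions*, Math. Notes 47 (1990).
- [LP] Z. Lü, T. Panov, *On toric generators in the unitary and special unitary bordism rings*, Algebr. Geom. Topol. 16 (2016); arXiv:1412.5084.
- [LW] Z. Lü, W. Wang, *Examples of quasitoric manifolds as special unitary manifolds*, Math. Res. Lett. 23 (2016); arXiv:1310.3933.
- [Oc] S. Ochanine, *Elliptic genera, modular forms over $KO_*$, and the Brown–Kervaire invariant*, Math. Z. 206 (1991), 277–291.
- [On] K. Ono, *A remark on the Ochanine genus*, J. Math. Soc. Japan 44 (1992).
- [S] R. E. Stong, *Notes on Cobordism Theory*, Princeton University Press, 1968.
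- [T] B. Totaro, *Chern numbers for singular varieties and elliptic homology*, Ann. of Math. 151 (2000); arXiv:math/0003240.
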